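\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,enumerate}

\newcommand{\bfi}{\boldsymbol{i}}
\newcommand{\bfj}{\boldsymbol{j}}
\newcommand{\bfJ}{\boldsymbol{J}}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{assum}[theo]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}

\title{A short proof of the Cram\'er--Lundberg asymptotic\\ for maxima on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $R$ be the endogenous solution of
\[
R \stackrel{\mathcal D}{=} Q\vee\bigvee_{i=1}^N C_iR_i ,
\]
and let $W=\log R$. Basrak, Conroy, Olvera-Cravioto and Palmowski proved that
$P(W>t)\sim He^{-\alpha t}$, with $H$ given by a limit of expectations under a
change of measure along a spine. We give a short proof of their theorem whose
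only outside ingredient is the key renewal theorem for a random walk. Their
$m$th expectation turns out to be the gain in the $\alpha$th moment of the
maximum when generation $m$ is added to the tree. The nonnegativity of this
gain provides the integrability that the renewal theorem requires. The proof
needs fewer hypotheses, and it shows that $H>0$ if and only if
$\sum_i C_i^\alpha$ satisfies an $L\log L$ condition.
\end{abstract}

\section{Introduction}

The high-order Lindley equation is the identity in law
\begin{equation}\label{eq:Lindley}
W \stackrel{\mathcal D}{=} \max\Big\{Y,\ \max_{1\le i\le N}(X_i+W_i)\Big\},
\end{equation}
in which $W_1,W_2,\dots$ are independent copies of $W$ that are also
independent of $(N,Y,X_1,X_2,\dots)$. For $N\equiv1$ and $Y\equiv0$ it governs
the waiting time in a single-server queue. With branching, it arises in queues
with synchronization \cite{KKS} and in branching random walks \cite{Biggins}.
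Exponentiation turns it into
\begin{equation}\label{eq:Max}
R \stackrel{\mathcal D}{=} Q\vee\bigvee_{i=1}^N C_iR_i ,
\end{equation}
where $R=e^W$, $Q=e^Y$ and $C_i=e^{X_i}$. We are concerned with the endogenous
solution, for which $W$ is the all-time maximum of a perturbed branching random
walk, and with the asymptotic
\begin{equation}\label{eq:CL}
P(W>t)\sim He^{-\alpha t},\qquad t\to\infty .
\end{equation}

Jelenkovi\'c and Olvera-Cravioto \cite{JO15} obtained \eqref{eq:CL} from their
extension \cite{JO12} of Goldie's implicit renewal theorem \cite{Goldie}. They
verify its integrability hypothesis through a moment inequality, and they prove
$H>0$ by estimating the constant of a smaller solution. Basrak, Conroy,
Olvera-Cravioto and Palmowski \cite[Theorem~3.1]{BCOP} then expressed $H$ in
terms of a tilted path of the tree. Their proof applies Alsmeyer's Markov
renewal theorem \cite{Alsmeyer} to a Harris chain of subtrees of height $m$,
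bounds the error made in discarding the rest of the tree, and lets
$m\to\infty$. For positivity it appeals to \cite{JO15}. When $Q\equiv1$,
\eqref{eq:CL} has also been proved by Chen, de Raph\'elis and Ma \cite{CRM},
under moment conditions of order above $\alpha$, and by Hou and Zhang
\cite{HZ}, for subcritical trees with i.i.d.\ displacements and
$E[N\log N]<\infty$.

The purpose of this note is to prove all of \cite[Theorem~3.1]{BCOP},
positivity included, directly from the key renewal theorem. Two observations
make this short. First, we write the renewal equation for the tree cut at
generation $m$. Integrating it shows that the overcount in the union bound at
the root has total mass at most $E[Q^\alpha]$, simply because the maximum
increases with $m$. This takes the place of the moment inequality in
\cite{JO15}. Second, the expectation in \cite{BCOP} telescopes to the very
increment produced by that integration. No Markov chain and no error estimate
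is therefore needed to identify the constant.

Several ingredients come from earlier work. Comparing the tail of a maximum
with the sum of the tails is the starting point of \cite{Goldie,JO12,JO15}, and
the resulting equation is used in the critical case in \cite{Maslanka}.
Lemma~\ref{L.dRi} is a standard criterion; compare \cite[Section~9]{Goldie}.
The idea of proving $H>0$ by multiplying the $Q$'s by independent bounded
factors is due to \cite{JO15}. We take Bernoulli factors, which reduces the
estimates to one use of dominated convergence and gives the exact condition for
positivity. For the affine recursion without branching, a formula for the tail
constant as the growth rate of the $\alpha$th moments of the iterates appears
in \cite{BDZ}.

Section~\ref{S.WBP} sets up the model and recalls the change of measure and the
renewal theorem. The result is stated in Section~\ref{S.Main} and proved in
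Section~\ref{S.Proofs}.

\section{The weighted branching process}\label{S.WBP}

Our notation follows \cite{BCOP}. Let $U$ be the set of finite words in the
positive integers, with the empty word $\emptyset$ as root. A word $\bfi$ has
length $|\bfi|$, and $\bfi|r$ is its prefix of length $r$. We write
$\bfj\prec\bfi$ if $\bfj$ is shorter than $\bfi$, or has the same length and is
lexicographically smaller. This is a well-ordering of $U$.

The nodes carry i.i.d.\ nonnegative vectors
$\bm\psi_{\bfi}=(N_{\bfi},Q_{\bfi},C_{(\bfi,1)},C_{(\bfi,2)},\dots)$, and
$\bm\psi=\bm\psi_\emptyset=(N,Q,C_1,C_2,\dots)$. Here
$N\in\{0,1,\dots\}\cup\{\infty\}$, and the coordinates of $\bm\psi$ may depend
on one another in any way. We set $C_{(\bfi,j)}=0$ for $j>N_{\bfi}$, and define
\[
\Pi_\emptyset=1,\qquad \Pi_{(\bfi,j)}=\Pi_{\bfi}C_{(\bfi,j)},\qquad
S_{\bfi}=\log\Pi_{\bfi},\qquad Y_{\bfi}=\log Q_{\bfi}.
\]
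Words outside the Galton--Watson tree then have weight zero and do not affect
any maximum. Sums over $i$ run over the indices with $C_i>0$.

\subsection{The high-order Lindley equation}

The endogenous solution of \eqref{eq:Max} and its truncations are
\[
R=\bigvee_{\bfi\in U}\Pi_{\bfi}Q_{\bfi},\qquad
R^{(m)}=\bigvee_{|\bfi|\le m}\Pi_{\bfi}Q_{\bfi}\quad(m\ge0),\qquad R^{(-1)}=0,
\]
and $W=\log R$. Let $R_i$ and $R_i^{(m)}$ be the same quantities for the
subtree rooted at the $i$th child of $\emptyset$. These subtrees are
independent copies of the whole tree and are independent of $\bm\psi$. Clearly
$R^{(m)}\uparrow R$, and
\begin{equation}\label{eq:Rec}
R^{(m)}=Q\vee\bigvee_i C_iR_i^{(m-1)},\qquad R=Q\vee\bigvee_i C_iR_i .
\end{equation}

The following are the conditions of \cite{BCOP}, with the same labels.

\begin{assum}\label{Ass}
$P(Q>0)>0$, and for some $\alpha>0$, with $D=\sum_iC_i^\alpha$:
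\begin{enumerate}[(a)]
\item $E[D]=1$ and $\mu:=E\big[\sum_iC_i^\alpha\log C_i\big]\in(0,\infty)$;
\item $\rho:=E\big[\sum_iC_i^\beta\big]<1$ for some $\beta\in(0,\alpha)$, and
$E[Q^\alpha]<\infty$;
\item $P(D=0)=0$;
\item the probability measure
$\eta(dx)=E\big[\sum_iC_i^\alpha1(\log C_i\in dx)\big]$ is non-arithmetic;
\item $E[D\log^+(Q^\alpha\vee D)]<\infty$.
\end{enumerate}
\end{assum}

For $H>0$, both \cite{BCOP} and \cite{JO15} also require
\begin{equation}\label{eq:Extra}
E\Big[\Big(\sum_iC_i^{\alpha/p}\Big)^p\Big]<\infty,
\end{equation}
with $p=\alpha$ if $\alpha>1$, and with some $p\in(1,2)$ if $\alpha\le1$. We
will not need \eqref{eq:Extra}.

We record two consequences of (a) and (b). Since $x^{\alpha-\beta}|\log x|$ is
bounded on $(0,1]$, the left half of $\eta$ has a finite first moment by (b).
By (a) so does the right half. Thus
\begin{equation}\label{eq:Abs}
\int|x|\,\eta(dx)=E\Big[\sum_iC_i^\alpha|\log C_i|\Big]<\infty ,
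\end{equation}
and $\eta$ has mean $\mu$. Also, bounding a maximum by a sum gives
\begin{equation}\label{eq:Beta}
E[R^\beta]\le\sum_{m\ge0}E\Big[\sum_{|\bfi|=m}\Pi_{\bfi}^\beta Q_{\bfi}^\beta\Big]
=\frac{E[Q^\beta]}{1-\rho}<\infty .
\end{equation}

\subsection{Change of measure along a path}

We recall the construction in \cite{BCOP}, which is of the type used by Lyons
\cite{Lyons}. It is needed only to state their formula for $H$. Assume (a) and
(c), so that $D_{\bfi}=\sum_jC_{(\bfi,j)}^\alpha$ lies in $(0,\infty)$ a.s.
Given all the vectors $\bm\psi_{\bfi}$, the spine starts at $\bfJ_0=\emptyset$
and moves from $\bfJ_k=\bfi$ to $\bfJ_{k+1}=(\bfi,j)$ with probability
$C_{(\bfi,j)}^\alpha/D_{\bfi}$. Hence, for $|\bfi|=m$,
\begin{equation}\label{eq:Spine}
P\big(\bfJ_m=\bfi\,\big|\,\{\bm\psi_{\bfj}\}_{\bfj\in U}\big)
=\frac{\Pi_{\bfi}^\alpha}{\prod_{r=0}^{m-1}D_{\bfi|r}} .
\end{equation}
Let $\mathcal G_m$ be generated by $\{\bm\psi_{\bfi}:|\bfi|<m\}$ and
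$\bfJ_0,\dots,\bfJ_m$. The measure $\widetilde P$ is the one whose density with
respect to $P$ on $\mathcal G_m$ is the mean-one martingale
$L_m=\prod_{r=0}^{m-1}D_{\bfJ_r}$. Finally, $V_m=S_{\bfJ_m}$ and
$\xi_m=Y_{\bfJ_m}$.

\subsection{The key renewal theorem}

A function $g:\mathbb R\to[0,\infty)$ is directly Riemann integrable (d.R.i.)
if its upper and lower Riemann sums over the whole line have the same finite
limit as the mesh tends to zero. The one result we quote is the following; see
\cite[Section~XI.9]{Feller} and \cite[Theorem~4.2]{AMN}.

\begin{theo}\label{T.KRT}
Let $\eta$ be a non-arithmetic probability measure on $\mathbb R$ with finite
mean $\mu>0$, and let $\nu=\sum_{k\ge0}\eta^{*k}$. If $g$ is d.R.i., then
$\nu*g(t)=\int g(t-s)\,\nu(ds)$ is bounded on $\mathbb R$ and tends to
$\mu^{-1}\int g$ as $t\to\infty$.
\end{theo}

\section{Main result}\label{S.Main}

For $m\ge0$ put
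\[
\Delta_m=E\big[(R^{(m)})^\alpha-(R^{(m-1)})^\alpha\big].
\]

\begin{theo}\label{T.Main}
Suppose that $P(Q>0)>0$ and that parts (a), (b) and (d) of
Assumption~\ref{Ass} hold.
\begin{enumerate}[(i)]
\item The sequence $\Delta_m$ is finite and nonincreasing, and
\[
\lim_{t\to\infty}e^{\alpha t}P(W>t)=H:=\lim_{m\to\infty}\frac{\Delta_m}{\alpha\mu}.
\]
\item If (c) also holds, then for every $m\ge1$,
\[
\Delta_m=\widetilde E\left[\Big(e^{\alpha\xi_m}
-e^{\alpha\left(\bigvee_{\bfi\prec\bfJ_m}(S_{\bfi}+Y_{\bfi})-V_m\right)}\Big)^+
D_{\bfJ_m}^{-1}\right].
\]
\item $H>0$ if and only if $E[D\log^+D]<\infty$.
\end{enumerate}
\end{theo}

\begin{remark}
Parts (i) and (ii) give the asymptotic and the constant of
\cite[Theorem~3.1]{BCOP}. Condition (e) implies $E[D\log^+D]<\infty$, so (iii)
gives the remaining assertion of that theorem, $H>0$, without
\eqref{eq:Extra}. Part (i) shows in addition that each $\Delta_m/(\alpha\mu)$
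is an upper bound for $H$.
\end{remark}

\section{Proofs}\label{S.Proofs}

Replacing $(Q,C_1,C_2,\dots)$ by $(Q^\alpha,C_1^\alpha,C_2^\alpha,\dots)$ turns
$W$, $\mu$ and $\beta$ into $\alpha W$, $\alpha\mu$ and $\beta/\alpha$. It
rescales $\eta$ and leaves $D$, $\Delta_m$, the spine and $\widetilde P$
unchanged. We may therefore assume from now on that
\[
\alpha=1,\qquad 0<\beta<1,\qquad D=\sum_iC_i .
\]

\subsection{The renewal equation}

For $x>0$, count the terms in \eqref{eq:Rec} that exceed $x$:
\[
K_m(x)=1(Q>x)+\sum_i1\big(C_iR_i^{(m-1)}>x\big),\qquad
K(x)=1(Q>x)+\sum_i1(C_iR_i>x).
\]
For $t\in\mathbb R$ define
\[
u(t)=e^tP(Q>e^t),\qquad f_m(t)=e^tP(R^{(m)}>e^t),\qquad
d_m(t)=e^tE\big[(K_m(e^t)-1)^+\big],
\]
and define $f$ and $d$ likewise from $R$ and $K$. Then $f_{-1}=0$, and
$f_m\uparrow f$ and $d_m\uparrow d$ pointwise. Moreover $\int u=E[Q]$ and
$\int f_m=E[R^{(m)}]$.

\begin{lemma}\label{L.Renewal}
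We have
\begin{equation}\label{eq:Mass}
\Delta_m\downarrow E[Q]-\int d\ \ge\ 0
\end{equation}
and
\begin{equation}\label{eq:Renewal}
f+\nu*d=\nu*u .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:Rec}, $R^{(m)}>x$ exactly when $K_m(x)\ge1$. Therefore
\[
1(R^{(m)}>x)+(K_m(x)-1)^+=K_m(x).
\]
Put $x=e^t$, multiply by $e^t$ and take expectations. Conditioning on $\bm\psi$
gives
\[
e^tE\Big[\sum_i1\big(C_iR_i^{(m-1)}>e^t\big)\Big]
=E\Big[\sum_iC_if_{m-1}(t-\log C_i)\Big]=\eta*f_{m-1}(t),
\]
and so
\begin{equation}\label{eq:Step}
f_m+d_m=u+\eta*f_{m-1},\qquad m\ge0 .
\end{equation}

Integrating \eqref{eq:Step} over $\mathbb R$ yields
$E[R^{(m)}]+\int d_m=E[Q]+E[R^{(m-1)}]$. By induction all these terms are
finite, and $\Delta_m=E[Q]-\int d_m$. Now $\Delta_m\ge0$ because
$R^{(m)}\ge R^{(m-1)}$, so \eqref{eq:Mass} follows by monotone convergence.

Iterating \eqref{eq:Step} yields
\[
f_m+\sum_{k=0}^m\eta^{*k}*d_{m-k}=\sum_{k=0}^m\eta^{*k}*u ,
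\]
and \eqref{eq:Renewal} follows by monotone convergence as well.
\end{proof}

\begin{lemma}\label{L.dRi}
The functions $u$ and $d$ are d.R.i.
\end{lemma}

\begin{proof}
Each has the form $g(t)=e^t\phi(e^t)$ with $\phi$ nonnegative and
nonincreasing, and each has a finite integral (for $d$ this is
\eqref{eq:Mass}). If $|s-t|\le h$, then
\[
e^{-2h}g(t+h)\le g(s)\le e^{2h}g(t-h).
\]
Integrate in $t$ over the interval of a grid of mesh $h$ that contains $s$, and
sum over the intervals. This places both Riemann sums between
$e^{-2h}\int g$ and $e^{2h}\int g$.
\end{proof}

\subsection{The limit and its constant}

\begin{proof}[Proof of Theorem~\ref{T.Main}(i)]
By \eqref{eq:Renewal}, Lemma~\ref{L.dRi} and Theorem~\ref{T.KRT},
\begin{equation}\label{eq:H}
\lim_{t\to\infty}f(t)=\frac1\mu\Big(E[Q]-\int d\Big).
\end{equation}
By \eqref{eq:Mass} the right-hand side is the decreasing limit of
$\Delta_m/\mu$.
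\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.Main}(ii)]
Let $M_{\bfi}=\bigvee_{\bfj\prec\bfi}\Pi_{\bfj}Q_{\bfj}$. The variable under
$\widetilde E$ is $(Q_{\bfJ_m}-M_{\bfJ_m}/\Pi_{\bfJ_m})^+D_{\bfJ_m}^{-1}$,
which is $\mathcal G_{m+1}$-measurable. Since $L_{m+1}=L_mD_{\bfJ_m}$, formula
\eqref{eq:Spine} shows that its $\widetilde P$-expectation equals
\[
E\Big[L_m\big(Q_{\bfJ_m}-M_{\bfJ_m}/\Pi_{\bfJ_m}\big)^+\Big]
=E\Big[\sum_{|\bfi|=m}(\Pi_{\bfi}Q_{\bfi}-M_{\bfi})^+\Big].
\]
A level $x\ge0$ belongs to $[M_{\bfi},\Pi_{\bfi}Q_{\bfi})$ exactly when $\bfi$
is the $\prec$-first node with $\Pi_{\bfi}Q_{\bfi}>x$. As $\prec$ is a
well-ordering, such a first node exists and lies in generation $m$ exactly when
$R^{(m-1)}\le x<R^{(m)}$. Thus the intervals $[M_{\bfi},\Pi_{\bfi}Q_{\bfi})$
with $|\bfi|=m$ partition $[R^{(m-1)},R^{(m)})$. The last sum is their total
length, which is $R^{(m)}-R^{(m-1)}$.
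\end{proof}

\begin{remark}
Since $\int_0^\infty(K(x)-1)^+dx=Q+\sum_iC_iR_i-R$, equation \eqref{eq:H} also
reads $\mu H=E\big[R-\sum_iC_iR_i\big]$. This is the constant of \cite{JO15}.
\end{remark}

\subsection{Positivity of the constant}

We have $\sum_iC_i\log(D/C_i)=D\log D-\sum_iC_i\log C_i$, and $D\log D$ is
bounded below. By \eqref{eq:Abs}, the condition $E[D\log^+D]<\infty$ is
therefore equivalent to
\begin{equation}\label{eq:LlogL}
E\Big[\sum_iC_i\log(D/C_i)\Big]<\infty .
\end{equation}
To show that it is sufficient, we keep each $Q_{\bfi}$ only with a small
probability $\delta$. The positive term in \eqref{eq:H} becomes $\delta E[Q]$,
while the negative term, which requires two simultaneous exceedances, becomes
$o(\delta)$.

\begin{proof}[Proof of Theorem~\ref{T.Main}(iii)]
\emph{Sufficiency.} Assume \eqref{eq:LlogL}. For $\delta\in(0,1)$, replace each
$Q_{\bfi}$ by $I_{\bfi}Q_{\bfi}$, where the $I_{\bfi}$ are i.i.d.\
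Bernoulli$(\delta)$ variables independent of the tree. Mark the quantities of
this model with a subscript $\delta$. It satisfies (a), (b) and (d) with the
same $\eta$, and $u_\delta=\delta u$. Since $R_\delta\le R$, we have
$H\ge H_\delta$.

Apply \eqref{eq:Renewal} and \eqref{eq:Beta} to the new model. The first gives
$xP(R_\delta>x)\le\delta\sup_t\nu*u(t)$. The second, with Markov's inequality,
gives $x^\beta P(R_\delta>x)\le\delta E[Q^\beta]/(1-\rho)$. Hence there is a
finite $b$, not depending on $\delta$, such that
\[
P(R_\delta>x)\le\delta G(x),\qquad G(x):=b\,(x^{-\beta}\wedge x^{-1}),\qquad x>0 .
\]
Given the original vector $\bm\psi$, the count $K_\delta(x)$ is thus a sum of
independent indicators whose means add up to at most $\delta\Lambda(x)$, where
\[
\Lambda(x)=1(Q>x)+\sum_iG(x/C_i).
\]
As $(k-1)^+$ is at most both $k$ and $k(k-1)$ for integers $k\ge0$, it follows
that
\[
E\big[(K_\delta(x)-1)^+\,\big|\,\bm\psi\big]\le
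\delta\Lambda(x)\wedge\delta^2\Lambda(x)^2 .
\]
Inserting this in \eqref{eq:H} for the new model, we obtain
\begin{equation}\label{eq:Lower}
\frac{\mu H}{\delta}\ge\frac{\mu H_\delta}{\delta}\ge
E[Q]-E\Big[\int_0^\infty\big(\Lambda(x)\wedge\delta\Lambda(x)^2\big)\,dx\Big].
\end{equation}
Now $\int_0^yG=b\big((1-\beta)^{-1}+\log y\big)$ for $y\ge1$, and
$\Lambda(x)\le1(Q>x)+bD/x$. Consequently
\[
\int_0^D\Lambda(x)\,dx\le Q+\frac{bD}{1-\beta}+b\sum_iC_i\log\frac D{C_i},
\qquad
\int_D^\infty\Lambda(x)^2\,dx\le2Q+2b^2D .
\]
Both bounds have finite mean, so $\Lambda\wedge\Lambda^2$ is integrable with
respect to $P\otimes dx$. By dominated convergence the last term in
\eqref{eq:Lower} tends to $0$ as $\delta\downarrow0$. Since $E[Q]>0$, the
right-hand side of \eqref{eq:Lower} is positive for small $\delta$, and $H>0$.

\emph{Necessity.} If $H>0$, then by (i) and the monotonicity of the tail there
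is an $a>0$ with $P(R>x)\ge a/x$ for all $x\ge1$. Hence
$E[K(x)\,|\,\bm\psi]\ge a\sum_i(C_i/x)1(C_i\le x)$. Integrate over $0<x<D$, and
use $K\le1+(K-1)^+$ and \eqref{eq:Mass}, to get
\[
aE\Big[\sum_iC_i\log\frac D{C_i}\Big]\le E\Big[\int_0^DK(x)\,dx\Big]
\le E[D]+\int d\le1+E[Q].
\]
This is \eqref{eq:LlogL}.
\end{proof}

\end{document}
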